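\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}

\title[Age-Dependent Equations with Rough Weights]
{Age-Dependent Equations with Non-Linear Diffusion:\\ Limiting Initial Values and Rough Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
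We prove that age-structured equations with non-linear diffusion are well-posed in the very space on which the diffusion operator is Lipschitz continuous. The diffusion may depend on age, and the weight defining the total population may have jumps. This holds in arbitrary Banach spaces. Under maximal regularity the weight needs no regularity, and the diffusion may depend on the whole age profile. Conversely, every generator of an analytic semigroup without maximal regularity gives rise to an ill-posed problem with a bounded, uniformly continuous weight.
\end{abstract}

\keywords{Age structure, non-linear diffusion, evolution systems, maximal regularity}
\subjclass[2020]{35K90, 35K59, 47D06, 92D25}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent The subject of this paper is the following quasi-linear model for a population distributed over age and space (see \cite{Webb} for the background):
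\begin{align}
\partial_t u+\partial_a u&=-A[u](t,a)\,u-m[u](t,a)\,u\ , && t>0\ ,\quad a>0\ ,\label{1}\\
u(t,0)&=B[u](t)\ , && t>0\ ,\label{2}\\
u(0,a)&=u^0(a)\ , && a>0\ .\label{3}
\end{align}
The density $u(t,a)$ lies in a Banach space $E_0$, and $-A[u](t,a)$ generates an analytic semigroup on $E_0$ with domain $E_1$. The diffusion $A$, the scalar death rate $m$, and the birth law $B$ may depend on the present and the past of $u$, typically through a weighted total population
\begin{equation}\label{4}
\bar u(t)=\int_0^\infty h(a)\,u(t,a)\rd a\ .
\end{equation}

Let $E_\theta$ be interpolation spaces between $E_0$ and $E_1$, and let the non-linearities be Lipschitz continuous with respect to the norm of $E_\alpha$. Walker \cite[Thm.2.2]{W10} solved \eqref{1}-\eqref{4} for initial values with values in $E_\beta$ under three restrictions: $\beta>\alpha$, the weight $h$ is H\"older continuous, and $A=A[\bar u](t)$ is independent of age. The first two make $A$ H\"older continuous in time, as the classical theory of evolution systems requires. They exclude the natural phase space, given by $\beta=\alpha$, and also such a simple quantity as the number of adults, for which $h$ is an indicator function. Our aim is to remove all three restrictions and to find out how far this can go. We show the following.

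\begin{itemize}
\item[(1)] In any Banach space and for any admissible interpolation method, the problem with age-dependent diffusion is well-posed for $\beta=\alpha>0$. The weight only has to satisfy a scale-invariant integral condition, which holds for H\"older continuous functions and for functions of bounded variation.
\item[(2)] If the individual operators $A[u](t,a)$ have maximal regularity, the same is true without any regularity of $h$, and $A$ may depend on the whole profile $u(t,\cdot)$.
\item[(3)] Maximal regularity cannot be weakened in (2). From \emph{any} generator of an analytic semigroup that lacks it we construct a problem with a bounded, uniformly continuous weight in which arbitrarily small data become arbitrarily large in arbitrarily short time.
\end{itemize}
In (1) the operator $A[u]$ has no prescribed modulus of continuity. The main point is that it nevertheless satisfies a Carleson condition along characteristics, that this condition suffices to construct an evolution system on the spaces $E_\theta$, $0<\theta<1$, and that it is reproduced by the equation.

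The assumptions and results are stated in Section~\ref{S2}. Section~\ref{S3} contains the proof of the well-posedness result, Theorem~\ref{T}. The remaining statements, including (3), are proved in Section~\ref{S4}, and Section~\ref{S5} gives examples.

The closest later result that we know of is \cite[Thm.1.6]{W22}, where $A$ may depend on age and on the profile $u(t,\cdot)$. It corresponds to $\alpha=0$ and $\beta=1$, assumes a linear birth law and Kato's stability condition in $E_0$ and in $E_1$, and gives continuity of the solution only below the regularity of the initial value. We need no stability condition and lose no regularity; the two sets of hypotheses are, however, not comparable. The case $\beta=\alpha$ is known when the diffusion does not depend on $u$ \cite{WZ}. Maximal regularity was applied to linear age-structured problems and to equilibria in \cite{W17}. Without age structure, the case $\beta=\alpha$ is familiar from maximal regularity theory in trace spaces \cite{CL,LS}; see also \cite{Yagi} for weighted H\"older spaces and \cite{MRW,MW} for recent results based on evolution systems. Our linear theory uses the method of frozen coefficients of Sobolevskii and Tanabe (see \cite{LQPP}). Its part concerning maximal regularity is a variant of \cite{PS01}, with time weights handled as in \cite{PS04}. Fractional Sobolev conditions in time were used in \cite{Fackler} for non-autonomous maximal regularity, and our seminorm is an $L_1$-relative of those defining the $Q$ spaces of \cite{EJPX}.

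%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}\label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Banach spaces are real and are complexified when resolvents occur. Let $E_1\hookrightarrow E_0$ densely. For $\theta\in(0,1)$ let $E_\theta:=(E_0,E_1)_\theta$, where $(\cdot,\cdot)_\theta$ is any interpolation functor of exponent $\theta$ for which $E_1$ is dense in $E_\theta$. The norm of $E_\theta$ is $\|\cdot\|_\theta$. As in \cite{LQPP}, $\cH(\kappa,\omega)$ is the set of all $L\in\cL(E_1,E_0)$ such that $\omega+L$ is an isomorphism and
$$
\kappa^{-1}\le\frac{\|(\lambda+L)x\|_0}{|\lambda|\,\|x\|_0+\|x\|_1}\le\kappa\ ,\qquad \mathrm{Re}\,\lambda\ge\omega\ ,\quad x\in E_1\setminus\{0\}\ .
$$
The union of these sets over $\kappa\ge1$ and $\omega>0$ is $\cH(E_1,E_0)$. Such an operator $L$ has \emph{maximal regularity with constant $N$} if
$$
(S_Lf)(t):=\int_0^te^{-(t-s)L}f(s)\rd s
$$
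defines an operator from $L_2((0,1),E_0)$ to $L_2((0,1),E_1)$ of norm at most $N$. The property does not depend on the bounded interval chosen, and it implies the same bound in $L_p$, $1<p<\infty$, with a constant depending only on $N,p,\kappa,\omega$ (see \cite{BCP,Dore}).

Let $g$ be measurable and locally bounded on $\R^+$ with $0<g_0\le g(a+b)\le g_1g(a)g(b)$ for $a,b>0$. We put $\E_\theta:=L_1(\R^+,E_\theta,g(a)\mathrm{d}a)$ and $I_T:=[0,T]$. The space $C_\sigma((0,T],X)$ consists of the continuous $v$ for which $t^\sigma v(t)$ is bounded.

Let $v$ be a bounded measurable function on a compact interval $I$ with values in a Banach space, and let $\theta\in(0,1)$. We write $\osc_Iv$ for the diameter of $v(I)$ and $|v|_{\theta,I}$ for the H\"older seminorm, and we define
$$
[v]_{\theta,I}:=\sup_{[s,t]\subset I}\ \sup_{0<\tau<t-s}\ \frac1{(t-s)^{1-\theta}\,\tau^{\theta}}\int_s^{t-\tau}\|v(r+\tau)-v(r)\|\rd r\ .
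$$
This seminorm is invariant under translations and dilations. Directly from the definition,
\begin{equation}\label{ex}
\begin{gathered}
[v]_{\theta,I}\le|I|^\theta\,|v|_{\theta,I}\ ,\qquad [v]_{\theta,I}\le\mathrm{Var}_I\,v\ ,\\
[v]_{\theta,I_T}\le\frac1{1-\theta}\,\sup_{0<r<r+\tau\le T}\Big(\frac r\tau\Big)^\theta\,\|v(r+\tau)-v(r)\|\ .
\end{gathered}
\end{equation}

We treat three cases at the same time. Each comes with a seminorm $\langle\cdot\rangle_{\theta,I}$ and with a condition under which a path $A\in C(I_T,\cH(\kappa,\omega))$ is called \emph{regular} with constants $(\kappa,\omega,\rho,N)$:
\begin{center}
\smallskip
\begin{tabular}{lll}
case & $\langle v\rangle_{\theta,I}$ & $A$ is regular if\\ \hline
(S) scale-invariant & $[v]_{\theta,I}$ & $[A]_{\rho,I_T}\le N$\\
(M) maximal regularity & $0$ & each $A(t)$ has maximal regularity\\
 & & with constant $N$\\
(H) H\"older & $|v|_{\theta,I}$ & $[A]_{\rho,I_T}\le N$
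\end{tabular}
\smallskip
\end{center}
Cases (S) and (M) are the main ones. Case (H) is included in order to cover all operators $A$ admitted in \cite{W10}. A function $A\in BUC(I_T\times\R^+,\cL(E_1,E_0))$ is called regular if its \emph{characteristic paths}
$$
A_{s,a}(r):=A(s+r,a+r)\ ,\qquad r\in I_{T-s}\ ,
$$
are regular with constants independent of $s\in[0,T)$ and $a\ge0$.

We fix $\alpha\in[0,1)$, a Banach space $Z$, and a strongly measurable weight $h:\R^+\to\cL(E_\alpha,Z)$. Scalar weights correspond to $Z=E_\alpha$. With $\bar u$ given by \eqref{4}, a function $u\in C(I_T,\E_\alpha)$ is \emph{admissible} if
$$
\tn{u}_{\theta,T}:=\|u\|_{C(I_T,\E_\alpha)}+\langle\bar u\rangle_{\theta,I_T}<\infty\quad\text{for some }\theta\in(0,1)\ .
$$
The maps $A$, $B$, $m$ are always supposed to be causal, that is, to commute with the restriction from $I_T$ to a shorter interval $I_S$. Our assumptions are as follows.

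\begin{itemize}
\item[$(A_1)$] We have $\|h(a)\|\le c\,g(a)$, and there is $\zeta\in(0,1)$ with $\langle h(a+\cdot)\rangle_{\zeta,I_T}\le c(T)\,g(a)$ for all $a\ge0$ and $T>0$.

\item[$(A_2)$] The function $A[u]\in BUC(I_T\times\R^+,\cL(E_1,E_0))$ is defined for admissible $u$. For all $T_0,R>0$ and $\theta\in(0,1)$ there are $\kappa,\omega,\rho,N$ such that $A[u]$ is regular with these constants and
$$
\|A[u]-A[u_*]\|_\infty\le N\,\|u-u_*\|_{C(I_T,\E_\alpha)}
$$
whenever $T\le T_0$ and $\tn{u}_{\theta,T},\tn{u_*}_{\theta,T}\le R$.

\item[$(A_3)$] For some $\mu\in(0,1]$, the map $B:C(I_T,\E_\alpha)\to C(I_T,E_\mu)$ is Lipschitz continuous on bounded sets for each $T>0$.

\item[$(A_4)$] For each $T>0$, $m$ maps $C(I_T,\E_\alpha)$ into $C(I_T\times\R^+,\R)$. On each bounded set we have $m[u]\ge-c$ and $\|m[u]-m[u_*]\|_\infty\le c\,\|u-u_*\|_{C(I_T,\E_\alpha)}$. In case (H), $m[0]$ is bounded on $I_T\times\R^+$.
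\end{itemize}
By causality, the constants in $(A_3)$ and $(A_4)$ are uniform for $T\le T_0$. In case (M) the second condition in $(A_1)$ is void and every $u\in C(I_T,\E_\alpha)$ is admissible.

A \emph{strong solution} to
\begin{equation}\label{CP}
v'+A(t)v=0\quad\text{a.e. in }(s,T)\ ,\qquad v(s)=x\ ,
\end{equation}
is a solution belonging to $W_r^1((s,T),E_0)\cap L_r((s,T),E_1)$ for some $r>1$. We show in Proposition~\ref{Plin} that, for a regular path $A$ and $x\in E_\xi$ with $\xi>0$, there is exactly one strong solution $U_A(\cdot,s)x$. For a regular function $A=A(t,a)$ and given $m$, $B$, $\phi$ we put
$$
\pi(r;s,a):=e^{-\int_0^rm(s+r',a+r')\rd r'}\ ,\qquad \Pi(r;s,a):=\pi(r;s,a)\,U_{A_{s,a}}(r,0)\ ,
$$
and
$$
\cW(A,m,B,\phi)(t,a):=\begin{cases}\Pi(a;t-a,0)\,B(t-a)\ , & a<t\ ,\\ \Pi(t;0,a-t)\,\phi(a-t)\ , & a>t\ .\end{cases}
$$

\begin{deff}
Let $u^0\in\E_\beta$ with $\beta>0$. We call $u\in C(J,\E_\alpha)$ a \emph{generalized solution} to \eqref{1}-\eqref{4} on an interval $J\ni0$ if, on each $I_T\subset J$, it is admissible and $u=\cW(A[u],m[u],B[u],u^0)$.
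\end{deff}

Thus $u$ is a strong solution along almost every characteristic. In the setting of \cite{W10}, $U_A$ is the classical evolution system and we recover the notion used there.

\begin{thm}\label{T}
Suppose $(A_1)$-$(A_4)$ and let $\beta\in(0,1)$. Let $\beta\ge\alpha$ in cases {\rm(S)} and {\rm(M)}, and $\beta>\alpha$ in case {\rm(H)}. Then \eqref{1}-\eqref{4} has for each $u^0\in\E_\beta$ a unique maximal generalized solution $u=u(\cdot;u^0)$. It is defined on an interval $J=[0,t^+)$, and
$$
u\in C(J,\E_\beta)\cap C_{\eta-\beta}((0,T],\E_\eta)\ ,\qquad \beta\le\eta<1\ ,\quad 0<T<t^+\ .
$$
If $t^+<\infty$, then $\tn{u}_{\theta,T}\to\infty$ as $T\nearrow t^+$ for every $\theta\in(0,1)$, or $A[u]$ is not uniformly continuous on $J\times\R^+$.
\end{thm}

The dependence on the initial value is Lipschitz continuous, also when $\beta=\alpha$.

\begin{cor}\label{C}
In Theorem~\ref{T}, each $u^0\in\E_\beta$ has a neighborhood on which, for some $T>0$, the map $u_*^0\mapsto u(\cdot;u_*^0)\in C(I_T,\E_\beta)$ is defined and Lipschitz continuous.
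\end{cor}

Cases (S) and (H) restrict the weight, while case (M) restricts the operators. The next result shows that one of the two restrictions is needed.

\begin{thm}\label{T2}
Let $F_1\hookrightarrow F_0$ densely, and suppose that $L\in\cH(F_1,F_0)$ does not have maximal regularity. Put $E_j:=c_0(\mathbb N)\times\R\times F_j\times\R$ and $g:=1$. Then there are
\begin{itemize}
\item[(i)] a scalar weight $h\in C^\infty(\R^+)$ with $0\le h\le2$ and $h(a)\to1$ as $a\to\infty$,
\item[(ii)] a Lipschitz continuous map $A_0:E_0\to\cL(E_1,E_0)$ that sends each bounded set into some $\cH(\kappa,\omega)$ and satisfies $A_0(0)=\mathrm{diag}(0,0,L,0)$,
\item[(iii)] initial values $u_n^0\in C_c^\infty((0,\infty),E_1)$,
\end{itemize}
such that \eqref{1}-\eqref{4} with $A[u](t,a)=A_0(\bar u(t))$, $m=0$, $B=0$ has classical solutions $u_n$ on $[0,1]$ with
$$
\|u_n^0\|_{\E_1}\to0\ ,\qquad \|u_n(1/n)\|_{\E_0}\to\infty\ .
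$$
\end{thm}

If $L$ does have maximal regularity, there is no such example. Indeed, all operators near $A_0(0)$ then have maximal regularity with a common constant, and Corollary~\ref{C} applies at $u^0=0$ in case (M) once $A_0$ is composed with the radial retraction onto a small ball. In this sense, well-posedness for all bounded weights characterizes maximal regularity.

More can be said if the diffusion is local in time.

\begin{prop}\label{P}
Let $A[u](t,a)=A_0(t,a,\bar u(t))$ and $\varrho\in(0,1)$. Suppose that for each $R>0$ there are $\kappa,\omega,c$ such that $A_0(t,a,z)\in\cH(\kappa,\omega)$ and
$$
\|A_0(t,a,z)-A_0(t_*,a_*,z_*)\|\le c\,\big(|t-t_*|^\varrho+|a-a_*|^\varrho+\|z-z_*\|_Z\big)
$$
for $a,a_*\ge0$ and $t,t_*,\|z\|_Z,\|z_*\|_Z\le R$. Then $(A_2)$ holds in cases {\rm(S)} and {\rm(H)}.

Suppose in addition $(A_1)$, $(A_3)$, $(A_4)$ in the form required in case {\rm(H)}. Let $\beta\in(0,1)$ with $\beta\ge\alpha$, and let $u$ be the solution given by case {\rm(S)} of Theorem~\ref{T}.
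\begin{itemize}
\item[(a)] We have $u\in C_{1-\beta}((0,T],\E_1)$ for $T<t^+$, and
$$\int_0^\infty u(\cdot,a)\rd a\in C^1((0,t^+),E_0)\cap C((0,t^+),E_1)\ .$$
\item[(b)] If $t^+<\infty$, then $\limsup_{t\nearrow t^+}\|u(t)\|_{\E_\gamma}=\infty$ for every $\gamma\in(\alpha,1)$.
\end{itemize}
\end{prop}

\begin{rem}
We do not treat $\beta=0$, nor the continuity in $\E_1$ at $t=0$ obtained in \cite{W10} for $\beta=1$. In two other points Theorem~\ref{T} is more cautious than \cite[Thm.2.2]{W10} (we refer to the arXiv version), and necessarily so. In both examples below, $E_0=E_1=\mathbb C=\R^2$, $g=h=1$, and $B=0$.

(a) Case (H) needs an upper bound on $m$. For $A=0$, $m=a$, and $u^0(a)=(2+a)^{-1}\log^{-2}(2+a)$ we have $\bar u(0)-\bar u(t)\ge(1-e^{-1})/\log(2+1/t)$, so $\bar u$ is not H\"older continuous. Cases (S) and (M) do cover such death rates.

(b) If $A$ has memory, a bound in $\E_\beta$ does not prevent $t^+<\infty$. Let $V(t)$ be the supremum of $\sum_j(|\bar u(t_j)-\bar u(t_{j-1})|-1)_+$ over all partitions of $[0,t]$, and let $A:=-i(1+V^2)$. On a bounded set of $C^\theta(I_T)$ the number of non-zero terms is bounded. Hence $V$ is H\"older continuous and depends Lipschitz continuously on $\bar u$ in the supremum norm, as required in \cite{W10}. If $\bar u(0)=1$, then $\bar u=e^{i\varphi}$ with $\varphi'\ge1+\lfloor\varphi/\pi\rfloor^2$. Thus $t^+<\infty$, although the norm of $u(t)$ is constant.
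\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{T}}\label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent In all three cases the seminorm $\langle\cdot\rangle_{\theta,I}$ is lower semicontinuous under uniform convergence and satisfies Minkowski's integral inequality. It is bounded by $\max\{1,|I|\}\langle\cdot\rangle_{\theta',I}$ for $\theta\le\theta'$, and
\begin{align}
\langle vw\rangle_{\theta,I}&\le\|v\|_\infty\langle w\rangle_{\theta,I}+\langle v\rangle_{\theta,I}\|w\|_\infty\ ,\label{prod}\\
\langle v\rangle_{\theta/2,I}^2&\le\langle v\rangle_{\theta,I}\,\osc_Iv\ ,\label{int}\\
\langle v\rangle_{\theta,I\cup I'}&\le\langle v\rangle_{\theta,I}+\langle v\rangle_{\theta,I'}+\osc_{I\cup I'}v\label{glue}
\end{align}
for adjacent intervals $I,I'$. For \eqref{glue} in case (S), note that the set of $r$ with $r\in I$ and $r+\tau\in I'$ has measure at most $\tau$.

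We also use the following standard estimates for $L,L_*\in\cH(\kappa,\omega)$, $0<t\le1$, and $\xi,\eta\in[0,1]$, which come from the Dunford integral and interpolation:
\begin{equation}\label{sg}
\begin{aligned}
\|e^{-tL}\|_{\cL(E_\xi,E_\eta)}&\le c\,t^{\xi-\eta}\quad(\xi\le\eta)\ ,\\
\|e^{-tL}-1\|_{\cL(E_\xi,E_\eta)}&\le c\,t^{\xi-\eta}\quad(\eta\le\xi)\ ,\\
\|e^{-tL}-e^{-tL_*}\|_{\cL(E_\xi,E_1)}&\le c\,t^{\xi-1}\,\|L-L_*\|\ .
\end{aligned}
\end{equation}
No reiteration property is needed here. For $\xi\ne\eta$ the first two follow by integrating $\|Le^{-tL}\|_{\cL(E_\xi,E_\eta)}\le ct^{\xi-\eta-1}$.

\subsection{A singular Volterra operator}

For a continuous function $v$ on $I_T$ put
$$
(K_vf)(t):=\int_0^t\frac{\|v(t)-v(s)\|}{t-s}\,f(s)\rd s\ .
$$
The next lemma takes the place of a H\"older or Dini condition. The second half of its proof is the usual proof of Carleson's embedding theorem. Primes denote conjugate exponents, and $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator.

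\begin{lem}\label{LK}
Let $[v]_{\rho,I_T}\le N$ and $\osc_{I_T}v\le\ve$. If $1<p<\infty$ and $\max\{p,p'\}<q<\infty$, then
$$
\|K_v\|_{\cL(L_p(0,T))}\le c(p,q,\rho)\,N^{1/q}\,\ve^{1/q'}\ .
$$
\end{lem}

\begin{proof}
For a dyadic subinterval $Q$ of $I_T$ let
$$
W_Q:=\{(t,s)\in Q\times I_T\,;\,|Q|/2<t-s\le|Q|\}\ ,\qquad
d_Q^{\,q}:=\frac1{|Q|^2}\iint_{W_Q}\|v(t)-v(s)\|^q\ .
$$
Up to a null set, the sets $W_Q$ partition $\{s<t\}$. Let $P$ be dyadic and $\ell=2^{-j}|P|$ with $j\ge0$. Applying the definition of $[v]_{\rho,I_T}$ on an interval of length at most $2|P|$, we get
$$
\sum_{Q\subset P,\,|Q|=\ell}|Q|\,d_Q^{\,q}\le\frac{\ve^{q-1}}{\ell}\int_{\ell/2}^\ell\int_{P\cap[\tau,T]}\|v(t)-v(t-\tau)\|\rd t\rd\tau\le\ve^{q-1}N\,2^{-j\rho}\,|P|\ .
$$
H\"older's inequality and summation over $j$ give
\begin{equation}\label{carl}
\sum_{Q\subset P}|Q|\,d_Q\le\Lambda\,|P|\ ,\qquad \Lambda:=c(q,\rho)\,N^{1/q}\ve^{1/q'}\ .
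\end{equation}
Let $f,\varphi\ge0$ and $G:=(\mathcal Mf^{q'})^{1/q'}(\mathcal M\varphi^{q'})^{1/q'}$. By H\"older's inequality on each $W_Q$,
$$
\int_0^T\varphi\,K_vf\rd t\le c\sum_Q|Q|\,d_Q\,\inf_QG=c\int_0^\infty\sum_{\inf_QG>\lambda}|Q|\,d_Q\rd\lambda\le c\,\Lambda\,\|G\|_{L_1}\ .
$$
In the last step we applied \eqref{carl} to the maximal dyadic intervals contained in $\{G>\lambda\}$. Since $q'<\min\{p,p'\}$, the maximal theorem yields $\|G\|_{L_1}\le c\|f\|_{L_p}\|\varphi\|_{L_{p'}}$.
\end{proof}

Given $p\in(1,\infty)$, $\xi\in(0,1]$, and $T\le1$, let $Y_\xi(X)$ be the Banach space of measurable functions $f:(0,T)\to X$ with finite norm
$$
\|f\|_{Y_\xi(X)}:=\sup_{0<\tau\le T}\tau^{1/p'-\xi}\,\|f\|_{L_p((\tau/2,\tau),X)}\ .
$$
It contains the functions of size $O(t^{\xi-1})$. H\"older's inequality on the intervals $(2^{-k-1}t,2^{-k}t)$ shows that $Y_\xi(X)\hookrightarrow L_r((0,T),X)$ for some $r>1$, and that
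\begin{equation}\label{Y}
\int_0^t(t-s)^{-\eta}\,\|f(s)\|\rd s\le c\,t^{\xi-\eta}\,\|f\|_{Y_\xi(X)}\ ,\qquad 0\le\eta<1/p'\ .
\end{equation}
Suppose that a Volterra integral operator has norm at most $\Lambda$ between $L_p$-spaces and a kernel bounded by $\Lambda/(t-s)$. Then its norm between the corresponding spaces $Y_\xi$ is at most $c\Lambda$. Indeed, to estimate the image of $f$ on $(\tau/2,\tau)$, use the $L_p$-bound for $f\mathbf 1_{(\tau/4,\tau)}$, and use the kernel bound together with \eqref{Y}, $\eta=0$, for $f\mathbf 1_{(0,\tau/4)}$. In particular, in Lemma~\ref{LK},
\begin{equation}\label{KY}
\|K_v\|_{\cL(Y_\xi(\R))}\le c\,\big(\ve+N^{1/q}\ve^{1/q'}\big)\ ,
\end{equation}
and $S_L:Y_\xi(E_0)\to Y_\xi(E_1)$ is bounded if $L$ has maximal regularity. None of the constants depends on $T\le1$.

\subsection{Evolution systems for regular paths}

\begin{prop}\label{Plin}
Let $A,A_*$ be regular paths on $I_T$, $T\le T_0$, with constants $(\kappa,\omega,\rho,N)$. Let $\xi\in(0,1]$ and $\eta\in[0,1)$. Then \eqref{CP} has for $x\in E_\xi$ a unique strong solution $U_A(\cdot,s)x$, and $U_A(t,s)=U_A(t,r)U_A(r,s)$ for $s\le r\le t$.

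Moreover, there is $\ve>0$, depending only on $\kappa,\omega,\rho,N,\xi,\eta$, with the following property. If the oscillations of $A$ and $A_*$ are at most $\ve$ on all intervals of length at most $\delta\le1$, then, for $s<t$,
\begin{align}
\|U_A(t,s)\|_{\cL(E_\xi,E_\eta)}&\le c\,(t-s)^{\xi-\eta}\qquad(\xi\le\eta)\ ,\label{U1}\\
\|U_A(t,s)-1\|_{\cL(E_\xi,E_\eta)}&\le c\,(t-s)^{\xi-\eta}\qquad(\eta\le\xi)\ ,\label{U2}\\
\|U_A(t,s)-U_{A_*}(t,s)\|_{\cL(E_\xi,E_\eta)}&\le c\,(t-s)^{\xi-\eta}\,\|A-A_*\|_\infty\ ,\label{U3}
\end{align}
where $c$ depends only on $\kappa,\omega,\rho,N,\xi,\eta,\delta,T_0$.
\end{prop}

\begin{proof}
Fix $p$ with $1/p'>\eta$. In Steps 1--4 we assume that $s=0$, $T\le1$, and that the oscillations on all of $I_T$ are at most $\ve$.

\emph{Step 1: An integral equation.} A strong solution satisfies, for every $t$ and every $L\in\cH(E_1,E_0)$,
\begin{equation}\label{freeze}
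v(t)=e^{-tL}x+\int_0^te^{-(t-r)L}\big(L-A(r)\big)v(r)\rd r\ .
\end{equation}
We choose $L=A(0)$ in case (M) and $L=A(t)$ otherwise, and write \eqref{freeze} as $v=v_A+\cK_Av$. In case (M), $\cK_A=S_{A(0)}(A(0)-A)$. In the other cases, $\|\cK_Av(t)\|_1\le c\,(K_A\|v\|_1)(t)$. So for small $\ve$ the norm of $\cK_A$ is at most $1/2$, both on $L_p((0,T),E_1)$ and on $Y_\xi(E_1)$. Hence \eqref{freeze} has a unique solution in $Y_\xi(E_1)$, and
\begin{equation}\label{apriori}
\|v\|_{Y_\xi(E_1)}\le c\,\|x\|_\xi\ .
\end{equation}
Since $A$ is uniformly continuous, the bound in $L_p$ is available for any given $p>1$ on all sufficiently short intervals. This proves the uniqueness of strong solutions.

\emph{Step 2: Case {\rm(M)}.} The solution $v$ of \eqref{freeze} is a mild solution of $v'+A(0)v=(A(0)-A)v$ and lies in $L_r((0,T),E_1)$, so it is a strong solution. Let $v_*$ belong to $A_*$. Then $w:=v-v_*$ equals $S_{A(0)}f$ with $f:=(A(0)-A)w+(A_*-A)v_*$. Inverting $1-\cK_A$ and using \eqref{apriori} for $v_*$, we bound first $\|w\|_{Y_\xi(E_1)}$ and then $\|f\|_{Y_\xi(E_0)}$ by $c\|A-A_*\|_\infty\|x\|_\xi$. Now \eqref{U3} follows from \eqref{sg} and \eqref{Y}.

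\emph{Step 3: Cases {\rm(S)} and {\rm(H)} for $C^1$-paths.} By \cite[II.Cor.4.4.2]{LQPP} there is a classical parabolic evolution system $U_A$ on $E_0$. Interpolating its bounds in $\cL(E_1)$ and $\cL(E_0,E_1)$ shows that $U_A(\cdot,0)x\in Y_\xi(E_1)$. This is therefore a strong solution, and it satisfies \eqref{apriori}. Differentiation of $r\mapsto U_A(t,r)e^{-(r-s)A(s)}$ gives
$$
U_A(t,s)=e^{-(t-s)A(s)}+\int_s^tU_A(t,r)\big(A(s)-A(r)\big)e^{-(r-s)A(s)}\rd r\ .
$$
Put $(\mathcal Rf)(r):=\int_0^r(A(s)-A(r))e^{-(r-s)A(s)}f(s)\rd s$. Then $\|\mathcal Rf(r)\|_0\le c\,(K_A\|f\|_0)(r)$, so by \eqref{KY} the norm of $\mathcal R$ on $Y_\xi(E_0)$ is at most $1/2$ for small $\ve$. Applying the last identity to $((1-\mathcal R)^{-1}f)(s)$ and using Fubini's theorem, we obtain
$$
\int_0^tU_A(t,s)f(s)\rd s=\int_0^te^{-(t-s)A(s)}\big((1-\mathcal R)^{-1}f\big)(s)\rd s\ .
$$
By \eqref{sg} and \eqref{Y}, the $E_\eta$-norm of the right-hand side is at most $ct^{\xi-\eta}\|f\|_{Y_\xi(E_0)}$. For $f=(A_*-A)U_{A_*}(\cdot,0)x$ the left-hand side is $U_A(t,0)x-U_{A_*}(t,0)x$. So \eqref{apriori} gives \eqref{U3}, with a constant that does not involve the derivatives of $A$ and $A_*$.

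\emph{Step 4: Approximation.} Let $A_n(t):=n\int_0^{1/n}A(\min\{t+r,T\})\rd r$. These $C^1$-paths converge uniformly to $A$ and have oscillation at most $\ve$. They take values in $\cH(2\kappa,\omega)$ for large $n$, and $[A_n]_{\rho,I_T}\le N+\ve$ by \eqref{glue} for $[\,\cdot\,]$. Thus Step 3 applies to them after decreasing $\ve$. By \eqref{sg}, $v_{A_n}\to v_A$ in $Y_\xi(E_1)$ and
$$
\|(\cK_{A_n}-\cK_A)w(t)\|_1\le c\,\|A_n-A\|_\infty\,(K_A\|w\|_1)(t)+c\,(K_{A_n-A}\|w\|_1)(t)\ .
$$
The seminorms $[A_n-A]_{\rho,I_T}$ are bounded and the oscillation of $A_n-A$ tends to zero. Hence $\cK_{A_n}\to\cK_A$ in $\cL(Y_\xi(E_1))$ by \eqref{KY}. Consequently $v_n:=U_{A_n}(\cdot,0)x$ converges to $v:=(1-\cK_A)^{-1}v_A$ in $Y_\xi(E_1)$, and $v_n'=-A_nv_n\to-Av$ in $L_r((0,T),E_0)$. So $v$ is a strong solution. By Step 3, $(v_n(t))$ is a Cauchy sequence in $E_\eta$ for $t>0$, and \eqref{U3} passes to the limit.

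\emph{Step 5.} The initial time $0$ plays no special role. For $t-s\le\delta$, estimates \eqref{U1} and \eqref{U2} follow from \eqref{sg} and from \eqref{U3} with the constant path $A_*=A(s)$. If $t-s>\delta$, we divide $[s,t]$ into at most $2T_0/\delta$ intervals with lengths in $[\delta/2,\delta]$ and join the solutions, using $E_{1/2}$ at the intermediate times. This gives existence and \eqref{U1}, \eqref{U2}, and a telescoping sum gives \eqref{U3}. The evolution property follows from uniqueness.
\end{proof}

Combining \eqref{U1} and \eqref{U2} we get, for $\sigma\ge0$ and $0<\xi\le\eta+\sigma<1$,
\begin{equation}\label{U4}
\|U_A(r+\tau,0)x-U_A(r,0)x\|_\eta\le c\,\tau^\sigma\,r^{\xi-\eta-\sigma}\,\|x\|_\xi\ .
\end{equation}
Thus $U_A(\cdot,0)x$ is continuous on $(0,T]$ in each $E_\eta$ with $\eta<1$. If $\xi<1$, it is continuous in $E_\xi$ at $0$, by \eqref{U1}, \eqref{U2}, and the density of $E_1$.

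\subsection{The linear age-structured problem}

We may assume $\mu\le\beta$. Put $\sigma:=(1-\beta)/2$. Let $\theta_0:=\sigma\zeta$ in cases (S) and (M), and $\theta_0:=\min\{\sigma\zeta,\beta-\alpha\}$ in case (H).

Fix $\kappa,\omega,\rho,N,T_0$ and a function $m_0\in C(\R^+)$, which is bounded in case (H). Let $\ve$ be as in Proposition~\ref{Plin}, simultaneously for all exponents $\xi>0$ and $\eta<1$ from $\{\alpha,\mu,\beta,\beta+\sigma,1\}$. We consider \emph{data} $(A,m,B,\phi)$ on $I_T$, $T\le T_0$, with these properties:
\begin{itemize}
\item $A$ is regular with constants $(\kappa,\omega,\rho,N)$, and its characteristic paths have oscillation at most $\ve$ on intervals of length at most $\delta$;
\item $m\in C([0,T)\times\R^+)$ and $-N\le m(t,a)\le m_0(a)$;
\item $B\in C([0,T),E_\mu)$ with $\|B\|_\infty\le N$, and $\|\phi\|_{\E_\beta}\le N$.
\end{itemize}
A single regular function $A$ always admits some $\delta>0$, being uniformly continuous. The constants below may depend on $\delta$ and on the quantities just fixed, but not on the data or on $T$. Since $\E_1$ is dense in $\E_\beta$,
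$$
k(t,\phi):=\inf_{\psi\in\E_1}\big(\|\phi-\psi\|_{\E_\beta}+t^{1-\beta}\|\psi\|_{\E_1}\big)\longrightarrow0\quad\text{as }t\to0\ .
$$
This quantity replaces the factor $t^{\beta-\alpha}$, which is not small when $\beta=\alpha$.

\begin{lem}\label{LW}
Let $w:=\cW(A,m,B,\phi)$, and let $w_*$ belong to a second set of data.
\begin{itemize}
\item[(i)] $w\in C(I_T,\E_\beta)\cap C_{\eta-\beta}((0,T],\E_\eta)$ for $\beta\le\eta<1$.
\item[(ii)] With $\Delta:=\|A-A_*\|_\infty+\|m-m_*\|_\infty+\|B-B_*\|_\infty$ we have
$$
\|w(t)-w_*(t)\|_{\E_\beta}\le c\,\|\phi-\phi_*\|_{\E_\beta}+c\,\big(k(t,\phi)+t^\mu\big)\,\Delta\ .
$$
\item[(iii)] For fixed $\phi$ we have $w(t)\to\phi$ in $\E_\beta$ as $t\to0$, uniformly in $A,m,B$.
\item[(iv)] $\langle\bar w\rangle_{\theta_0,I_T}\le c$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The right translations $\mathsf T(t)$ are locally bounded on $\E_\eta$ by the assumptions on $g$, and they are strongly continuous by density. Write $w(t)=\mathsf T(t)w_1(t)+w_2(t)$, where
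$$
w_1(t)(a):=\Pi(t;0,a)\phi(a)\ ,\qquad w_2(t)(t-s):=\mathbf 1_{(0,t)}(s)\,\Pi(t-s;s,0)B(s)\ .
$$
We have $0<\pi\le e^{NT_0}$. By \eqref{U3} and the uniform continuity of $A$, the operators $\Pi$ depend continuously on the characteristic, so $w_1(t)$ and $w_2(t)$ are measurable. The assertion for $w_1$ follows from \eqref{U1}, the remarks after \eqref{U4}, and dominated convergence. Next, $w_2(t)(t-s)$ is continuous in $t\ne s$ and bounded by $c(t-s)^{\mu-\eta}$ in $E_\eta$. By Vitali's theorem, this function of $s$ depends continuously on $t$ in $L_1(\R,E_\eta)$. As translations are continuous and $g$ is locally bounded, $w_2\in C(I_T,\E_\eta)$. We also note that
\begin{equation}\label{w2}
\|w_2(t)\|_{\E_\beta}\le c\,t^{1+\mu-\beta}\le c\,t^\mu\ .
\end{equation}

(ii) By linearity and \eqref{U1} we may assume $\phi=\phi_*$. Up to time $t$ we have $|\pi-\pi_*|\le ct\Delta$. Apply \eqref{U3} with $(\xi,\eta)=(\beta,\beta)$ to $\phi-\psi$ and with $(\xi,\eta)=(1,\beta)$ to $\psi$. This bounds the difference of the terms $w_1$ by $c(k(t,\phi)+t)\Delta$. By \eqref{U1} and \eqref{U3} with $(\xi,\eta)=(\mu,\beta)$, the difference of the terms $w_2$ is at most $ct^{1+\mu-\beta}\Delta$.

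(iii) The same splitting and \eqref{U2} give
$$
\|w_1(t)-\phi\|_{\E_\beta}\le c\,k(t,\phi)+c\int_0^\infty\min\Big\{1,\,tN+t\max_{[0,a+T_0]}|m_0|\Big\}\,\|\phi(a)\|_\beta\,g(a)\rd a\ ,
$$
which tends to zero. Now use \eqref{w2} and $\mathsf T(t)\phi\to\phi$.

(iv) There is nothing to prove in case (M). Otherwise we write
\begin{equation}\label{wbar}
\bar w(t)=\int_0^\infty h(a+t)\,\pi(t;0,a)\,U_{A_{0,a}}(t,0)\phi(a)\rd a+\int_0^ty(t-s,s)\rd s
\end{equation}
with $y(r,s):=h(r)\Pi(r;s,0)B(s)$.

Consider the three factors in the first integrand as functions of $t$, the last one with values in $E_\alpha$. We claim that their supremum norms and their seminorms $\langle\cdot\rangle_{\theta_0,I_T}$ are bounded by $cg(a)$, $c$, and $c\|\phi(a)\|_\beta$, respectively. For the first factor this follows from $(A_1)$. In case (S), the second factor has uniformly bounded variation, since $e^{-Nt}\pi(t;0,a)$ is non-increasing. The increments of the third are at most $c(\tau/t)^\sigma\|\phi(a)\|_\beta$, by \eqref{U4} with $\xi=\eta=\beta$. So \eqref{ex} applies to both. In case (H), the second factor is uniformly Lipschitz continuous because $m_0$ is bounded, and the increments of the third are at most $c\tau^{\beta-\alpha}\|\phi(a)\|_\beta$ by \eqref{U1} and \eqref{U2}. This proves the claim. By \eqref{prod} and Minkowski's inequality, the seminorm of the first integral is at most $c\|\phi\|_{\E_\beta}$.

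Only ages in $[0,T_0]$ occur in the second integral. There $h$ is bounded and $\pi$ is uniformly Lipschitz continuous in $r$. So \eqref{U1} and \eqref{U4} give $\|y(r,s)\|_Z\le cr^{-\beta}$ and
$$
\|y(r+\tau,s)-y(r,s)\|_Z\le c\,r^{-\beta}\big(\|h(r+\tau)-h(r)\|+(\tau/r)^\sigma\big)\ .
$$
Since $\beta+\sigma<1$, H\"older's inequality and $(A_1)$ bound the increment of this integral between $t$ and $t+\tau$ by
$$
c\,\tau^{1-\beta}+c\,\tau^\sigma+c\,\Big(\int_0^t\|h(r+\tau)-h(r)\|^{1/\sigma}\rd r\Big)^\sigma\le c\,\tau^{\sigma\zeta}\ .
$$
Thus it is H\"older continuous with exponent $\sigma\zeta$ in both cases.
\end{proof}

\subsection{The non-linear problem}

We construct and extend solutions by the same argument. Let $t_0\ge0$ and let $v$ be a generalized solution on $I_{t_0}$; for $t_0=0$ this just means $v(0)=u^0$. By Lemma~\ref{LW}, $\phi:=v(t_0)\in\E_\beta$ and $\langle\bar v\rangle_{\theta_0,I_{t_0}}<\infty$. Extend $v$ by $v(t):=\phi$ for $t>t_0$, and put $\theta:=\theta_0/2$ and $T_0:=t_0+1$. For $r,T\in(0,1]$ let $\cV$ be the set of all $u\in C(I_{t_0+T},\E_\alpha)$ with
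$$
u=v\ \text{ on }[0,t_0)\ ,\qquad \|u(t)-\phi\|_{\E_\alpha}\le r\ \text{ for }t\ge t_0\ ,\qquad \langle\bar u\rangle_{\theta,[t_0,t_0+T]}\le1\ .
$$
This set is closed in $C(I_{t_0+T},\E_\alpha)$ and contains $v$. By \eqref{glue} there is $R$, independent of $r$ and $T$, with $\tn{u}_{\theta,t_0+T}\le R$ on $\cV$. Thus $(A_2)$-$(A_4)$ provide $\kappa,\omega,\rho,N,m_0$, and hence $\ve$, which are independent of $r$, $T$, and $u\in\cV$. We take $N\ge\|\phi\|_{\E_\beta}+1$.

Fix $r\le\ve/(4N)$. Then $\|A[u]-A[v]\|_\infty\le\ve/4$ for $u\in\cV$. Since $A[v]$ is uniformly continuous on $I_{T_0}\times\R^+$, for small $T$ and all $u\in\cV$ the oscillation of $A[u]$ along any characteristic between the times $t_0$ and $t_0+T$ is at most $\ve$. So Lemma~\ref{LW} applies, with $\delta=1$ and uniform constants, to the data
$$
d(u):=\big(A[u](t_0+\cdot,\cdot),\,m[u](t_0+\cdot,\cdot),\,B[u](t_0+\cdot),\,\phi\big)\ .
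$$
Define $\Theta(u):=v$ on $[0,t_0)$ and $\Theta(u)(t_0+t):=\cW(d(u))(t)$ for $t\in I_T$. By (i), $\Theta(u)$ is continuous in $\E_\beta$. By (iii),
$$
o(T):=\sup_{u\in\cV}\,\sup_{t\in I_T}\|\Theta(u)(t_0+t)-\phi\|_{\E_\beta}\longrightarrow0\quad\text{as }T\to0\ .
$$
By (iv) and \eqref{int}, $\langle\overline{\Theta(u)}\rangle_{\theta,[t_0,t_0+T]}\le c\,o(T)^{1/2}$. Finally, (ii) gives
$$
\|\Theta(u)-\Theta(u_*)\|_{C(I_{t_0+T},\E_\beta)}\le c\,\big(k(T,\phi)+T^\mu\big)\,\|u-u_*\|_{C(I_{t_0+T},\E_\alpha)}\ .
$$
Since $\E_\beta\hookrightarrow\E_\alpha$, the map $\Theta$ is a contraction of $\cV$ into itself for all small $T$. By causality and the evolution property, $\Theta(u)=\cW(A[u],m[u],B[u],u^0)$. So the fixed point is a generalized solution on $I_{t_0+T}$ that extends the given one, and it is the only generalized solution in $\cV$.

Suppose that two generalized solutions agree up to a time $t_0\ge0$ and both exist beyond it. By continuity, Lemma~\ref{LW}(iv), and \eqref{int}, both belong to $\cV$ for small $T$, so they agree up to $t_0+T$. Hence there is a unique maximal generalized solution, and its interval of existence has the form $[0,t^+)$. Its regularity follows from Lemma~\ref{LW}(i).

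Finally, suppose that $t^+<\infty$, that the non-decreasing function $T\mapsto\tn{u}_{\theta,T}$ is bounded for some $\theta\in(0,1)$, and that $A[u]$ is uniformly continuous on $J\times\R^+$. By $(A_2)$, $A[u]$ is regular on $I_T\times\R^+$ with constants independent of $T<t^+$. The defining conditions are closed under limits, so its continuous extension to $I_{t^+}\times\R^+$ is regular. By $(A_3)$ and $(A_4)$, $(A[u],m[u],B[u],u^0)$ are then data on $I_{t^+}$. Lemma~\ref{LW} shows that $u$ extends to an admissible function on $I_{t^+}$, which is a generalized solution by causality. This contradicts maximality and completes the proof of Theorem~\ref{T}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Further Properties}\label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Corollary \ref{C}}

Take the set $\cV$ above with $t_0=0$ and $\phi=u^0$; it does not prescribe $u(0)$. Let $\Theta_*$ be defined like $\Theta$, but with $u_*^0$ as the last entry of $d(u)$. By Lemma~\ref{LW}(ii) and the definition of $k$,
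\begin{align*}
\|\Theta_*(u)(t)-u^0\|_{\E_\beta}&\le o(T)+c\,\|u_*^0-u^0\|_{\E_\beta}\ ,\\
k(T,u_*^0)&\le k(T,u^0)+\|u_*^0-u^0\|_{\E_\beta}\ .
\end{align*}
So, as before, $\Theta_*$ is a contraction of $\cV$ into itself if $T$ and $\|u_*^0-u^0\|_{\E_\beta}$ are small. For two such initial values and the corresponding solutions $u_1,u_2$, Lemma~\ref{LW}(ii) then gives
$$
\|u_1-u_2\|_{C(I_T,\E_\beta)}\le c\,\|u_1^0-u_2^0\|_{\E_\beta}+\tfrac12\,\|u_1-u_2\|_{C(I_T,\E_\beta)}\ ,
$$
and the assertion follows.\qed

\subsection{Proof of Theorem \ref{T2}}

We write $S:=S_L$. The operators $V(t):=\int_0^te^{-sL}\rd s$ are bounded and strongly continuous in $\cL(F_0,F_1)$ for $t\in[0,1]$. Hence $Sf\in C([0,1],F_1)$ if $f$ is a step function or a Lipschitz function with values in a finite-dimensional space, and integration by parts gives
\begin{equation}\label{BV}
\|Sf(t)\|_{F_1}\le c\,\big(\|f\|_\infty+\mathrm{Var}\,f\big)\ .
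\end{equation}
We first show that a very weak estimate already implies maximal regularity. The proof combines randomized translates, as in \cite{Stein}, with classical arguments for Calder\'on--Zygmund operators (cf.\ \cite{Journe}).

\begin{lem}\label{LMR}
Suppose there are $T\in(0,1]$ and $C$ such that $\|Sf\|_{L_1((0,T),F_1)}\le C\|f\|_{L_\infty((0,T),F_0)}$ for all step functions $f$. Then $L$ has maximal regularity.
\end{lem}

\begin{proof}
Below, $P$ and $Q$ are dyadic subintervals of $I_T$, and $f$ is a dyadic step function. Norms of $f$ are taken in $F_0$ and norms of $Sf$ in $F_1$. Constants may depend on $C$ and $T$. The kernel of $S$ satisfies
\begin{equation}\label{CZ}
t\,\|e^{-tL}\|_{\cL(F_0,F_1)}+t^2\,\|\partial_te^{-tL}\|_{\cL(F_0,F_1)}\le c\ .
\end{equation}

Let $f$ be supported in $Q$. Let $f_j$ be its translates to the $T/|Q|$ dyadic intervals $Q_j$ of the same length, and let $\epsilon_j$ be independent random signs. The expectation of $\|\sum_i\epsilon_iSf_i(t)\|$ is at least $\|Sf_j(t)\|$ for each $j$. We integrate this over $Q_j$, sum over $j$, and use the hypothesis and translation invariance. This gives
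\begin{equation}\label{loc}
\int_Q\|Sf\|\rd t\le c\,|Q|\,\|f\|_\infty\ .
\end{equation}
If $f$ has mean zero, then \eqref{loc} holds with the integral extended over $I_T$. To see this, use the first bound in \eqref{CZ} on the right neighbor of $Q$, and the second bound together with the cancellation further to the right.

Next let $f$ be supported in $Q$ with $\int_Q\|f\|^{3/2}=|Q|$. For $k\ge0$ let $\mathcal P_k$ be the family of maximal $P\subset Q$ on which the mean of $\|f\|$ exceeds $2^k$. By Jensen's inequality their total length is at most $2^{-3k/2}|Q|$. Let $f^k$ be obtained from $f$ by replacing it by its mean on each $P\in\mathcal P_k$. Then $\|f^k\|_\infty\le2^{k+1}$, and $f^k=f$ for large $k$. Moreover, $f^{k+1}-f^k$ has mean zero on each $P\in\mathcal P_k$ and vanishes elsewhere. Therefore $\int_Q\|Sf\|\le c|Q|(1+\sum_k2^k2^{-3k/2})\le c|Q|$. By homogeneity, every $f$ satisfies
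\begin{equation}\label{loc2}
\frac1{|Q|}\int_Q\|S(\mathbf 1_Qf)\|\rd t\le c\,\inf_QG\ ,\qquad G:=\big(\mathcal M\|f\|^{3/2}\big)^{2/3}\ .
\end{equation}

Finally, let $f$ be arbitrary and $\varphi:=\|Sf\|$. On $Q$, the function $Sf$ has contributions from $Q$, from the left neighbor of $Q$, and from points further to the left. The first is controlled by \eqref{loc2}. The second satisfies the same estimate by \eqref{CZ} and H\"older's inequality, because integration of $(t-s)^{-1}$ over $t\in Q$ leaves only a logarithmic singularity. The third has oscillation at most $c\inf_Q\mathcal M\|f\|\le c\inf_QG$ on $Q$, again by \eqref{CZ}. Thus the dyadic sharp function $\varphi^\#(t):=\sup_{Q\ni t}|Q|^{-1}\int_Q|\varphi-\varphi_Q|$, where $\varphi_Q$ is the mean over $Q$, is at most $cG$. The Fefferman--Stein inequality \cite{FS}, in its dyadic form, states that $\|\varphi-\varphi_{I_T}\|_{L_2(I_T)}\le c\|\varphi^\#\|_{L_2(I_T)}$. Together with \eqref{loc2} for $Q=I_T$ it yields $\|\varphi\|_{L_2}\le c\|G\|_{L_2}\le c\|f\|_{L_2}$. Since dyadic step functions are dense, the lemma follows.
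\end{proof}

Now let $L$ be as in Theorem~\ref{T2}. By Lemma~\ref{LMR} and the Hahn--Banach theorem, there are for each $n$ step functions $f_n$ and $f_n^*$ on $(0,1/n)$, with values in the unit balls of $F_0$ and of the dual space $F_1'$, such that
\begin{equation}\label{big}
\int_0^{1/n}f_n^*(t)\big(Sf_n(t)\big)\rd t>n^6\ .
\end{equation}
Choose disjoint finite sets $J_n\subset\mathbb N$ and partitions of $(0,1/n)$ into intervals $O_j$, $j\in J_n$, on which $f_n$ and $f_n^*$ have constant values $x_j$ and $x_j^*$. We encode these values in $A_0$ and the partitions in $h$.

\emph{The operator.} For $y\in c_0(\mathbb N)$ put
$$
p_j(y):=\Big(y_j-\sup_{i\ne j}|y_i|\Big)_+\ ,\qquad \Phi(y):=\sum_jp_j(y)\,x_j\ ,\qquad \Psi(y):=\sum_jp_j(y)\,x_j^*\ .
$$
Each $p_j$ has Lipschitz constant $2$, and at most one $p_j(y)$ is non-zero. So $\Phi$ and $\Psi$ are Lipschitz continuous. They are positively homogeneous and map the unit vector $e_j$ to $x_j$ and $x_j^*$. For $\bar u\in E_0$ with first component $\bar y$ we define
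$$
A_0(\bar u)(y,b,w,z):=\big(0,\ 0,\ Lw-b\,\Phi(\bar y),\ -\Psi(\bar y)w\big)\ .
$$
The resolvent equation is triangular. Solving it line by line shows that (ii) holds.

\emph{The weight.} Let $\chi_n\ge0$ be an even mollifier supported in $[-\delta,\delta]$, $\delta\le1/4$, and put
$$
\tilde\gamma_n:=\chi_n*\sum_{j\in J_n}\mathbf 1_{O_j}e_j\ ,\qquad \gamma_n:=\chi_n*\tilde\gamma_n\ .
$$
Outside the $2\delta$-neighborhood of the end points of the $O_j$ we have $\Phi(\gamma_n)=f_n$ and $\Psi(\gamma_n)=f_n^*$. The variation of $\Phi(\gamma_n)$ is bounded independently of $\delta$. As $\delta\to0$, the functions $S\Phi(\gamma_n)$ thus stay bounded in $F_1$ by \eqref{BV}, and they converge to $Sf_n$ away from the end points by \eqref{CZ}. In view of \eqref{big} we can fix $\delta=\delta_n$ such that
$$
\Gamma_n(t):=\int_0^t\Psi(\gamma_n(s))\,\big(S\Phi(\gamma_n)\big)(s)\rd s\qquad\text{satisfies}\qquad\Gamma_n(1/n)>n^6\ .
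$$
Let $\Sigma_n$ be the finite set of sequences that equal $\pm1$ on $J_n$ and vanish elsewhere. Choose distinct numbers $a_\varsigma\in\{10,20,\dots\}$ for $\varsigma\in\bigcup_n\Sigma_n$, and set
$$
h(a):=1+\sum_n\frac1n\sum_{\varsigma\in\Sigma_n}\varsigma\cdot\tilde\gamma_n(a-a_\varsigma)\ .
$$
The terms of the sum have disjoint supports and $|\varsigma\cdot\tilde\gamma_n|\le1$, so (i) holds.

\emph{The solutions.} Let $u_n^0:=(y_n^0,b_n^0,0,0)$ with
$$
y_n^0(a):=\frac1{n\,|\Sigma_n|}\sum_{\varsigma\in\Sigma_n}\chi_n(a-a_\varsigma)\,\varsigma\ ,\qquad b_n^0(a):=\frac1n\,\chi_n(a-10)\ .
$$
Both components have $L_1$-norm $1/n$, and the equation merely transports them. The average of $\varsigma$ over $\Sigma_n$ is zero, and the average of $(\varsigma\cdot\gamma)\varsigma$ is $\gamma$ for every $\gamma$ supported in $J_n$. Hence
$$
\bar y_n(t)=\int_0^\infty h(a+t)\,y_n^0(a)\rd a=n^{-2}\,\gamma_n(t)\ ,\qquad 0\le t\le1\ .
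$$
By homogeneity, the other two components of the solution are
$$
w_n(t,a)=n^{-2}\,b_n^0(a-t)\,\big(S\Phi(\gamma_n)\big)(t)\ ,\qquad z_n(t,a)=n^{-4}\,b_n^0(a-t)\,\Gamma_n(t)\ .
$$
The resulting function $u_n$ is continuously differentiable in $E_0$ and continuous in $E_1$, so it is a classical solution. It satisfies $\|z_n(1/n,\cdot)\|_{L_1}>n$.\qed

\subsection{Proof of Proposition \ref{P}}

The increments of $A[u]$ along a characteristic are bounded by $c(\tau^\varrho+\|\bar u(t+\tau)-\bar u(t)\|_Z)$, and $\|\bar u(t)\|_Z\le c\|u(t)\|_{\E_\alpha}$. This gives $(A_2)$ with $\rho=\min\{\varrho,\theta\}$.

(a) Fix $T<t^+$. In \eqref{wbar} the factors $h$ and $\pi$ are now H\"older continuous. So the proof of Lemma~\ref{LW}(iv) shows that $\|\bar u(t+\tau)-\bar u(t)\|_Z\le c(\tau/t)^{\sigma\zeta}$. Since $A[u]$ is bounded, each of its characteristic paths $A$ satisfies
$$
\|A(r)-A(r')\|\le c\,\Big(\frac{r-r'}r\Big)^\nu\ ,\qquad 0\le r'<r\ ,\quad \nu:=\min\{\varrho,\sigma\zeta\}\ ,
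$$
with a common constant. In particular, $A$ is locally H\"older continuous for $r>0$. By uniqueness, $v:=U_A(\cdot,0)x$ is a classical solution there, and hence continuous in $E_1$. Let $\xi\in\{\mu,\beta\}$ and choose $p$ with $1/p'>1-\nu$. From \eqref{freeze} with $L=A(r)$, \eqref{Y}, and \eqref{apriori} we get
$$
\|v(r)\|_1\le c\,r^{\xi-1}\|x\|_\xi+c\,r^{-\nu}\int_0^r(r-r')^{\nu-1}\|v(r')\|_1\rd r'\le c\,r^{\xi-1}\|x\|_\xi
$$
for $r\le\delta$, with $\delta>0$ independent of the characteristic. For $r>\delta$ the same bound follows by restarting at $r-\delta$. So the proof of Lemma~\ref{LW}(i) applies with $\eta=1$. Measurability in $E_1$ follows from that in $E_0$, since $n(n+L)^{-1}\to1$ strongly in $E_1$ for $L\in\cH(E_1,E_0)$. Integration along characteristics and Fubini's theorem now give
$$
\int_0^\infty u(t,a)\rd a=\int_0^\infty u^0\rd a+\int_0^t\Big(B[u](s)-\int_0^\infty\big((A[u]+m[u])u\big)(s,a)\rd a\Big)\rd s\ ,
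$$
and the outer integrand is continuous in $E_0$ for $s>0$.

(b) Suppose that $t^+<\infty$ and that $u$ is bounded in $\E_\gamma$ near $t^+$. Then $u$ is bounded in $\E_\alpha$ on $J$. Hence $B[u]$ and $m[u]$ are bounded, and $A[u]$ takes values in a fixed set $\cH(\kappa,\omega)$. Let $t_0$ be close to $t^+$. We apply Lemma~\ref{LW} from the time $t_0$ on, in case (H) and with $\gamma$ in place of $\beta$. Let $\theta_0=2\theta$ be the corresponding exponent. Then $\bar u$ is $2\theta$-H\"older continuous on compact subsets of $[t_0,t^+)$. So $\psi(t):=|\bar u|_{\theta,[t_0,t]}$ is continuous, with $\psi(t_0)=0$.

As long as $\psi(t)\le1$, the characteristic paths of $A[u]$ on $[t_0,t]$ obey a fixed H\"older bound. Lemma~\ref{LW}(iv) then gives $|\bar u|_{2\theta,[t_0,t]}\le c$ with $c$ independent of $t_0$ and $t$. Hence $\psi(t)\le c(t^+-t_0)^\theta\le1/2$ if $t_0$ is close enough to $t^+$. By continuity, $\psi\le1$ on $[t_0,t^+)$. Thus $A[u]$ is uniformly continuous on $J\times\R^+$. By \eqref{ex} and \eqref{glue}, the norm $\tn{u}_{\theta',T}$ of case (S) is bounded for small $\theta'$. This contradicts Theorem~\ref{T}.\qed

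%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}\label{S5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{General Remarks}

Let $g=1$ and let $G_1,\dots,G_k\subset\R^+$ be intervals, for instance the juvenile and the adult ages. By \eqref{ex}, the weight $h=(\mathbf 1_{G_1},\dots,\mathbf 1_{G_k})$ with $Z=E_\alpha^k$ satisfies $(A_1)$ in case (S). So Theorem~\ref{T} covers
$$
A[u](t,a)=A_0\Big(t,a,\int_{G_1}u(t,a')\rd a',\dots,\int_{G_k}u(t,a')\rd a'\Big)
$$
for every $A_0$ as in Proposition~\ref{P}. There is no condition on $E_0$, which may be a space such as $L_1(\Omega)$ or $C(\bar\Omega)$, where elliptic operators do not have maximal regularity. Since $A$ may depend on age, death rates that depend on both age and position can be made part of $A$.

\subsection{Hierarchical competition}

Let $\Omega\subset\R^n$ be a bounded smooth domain. In the following model an individual responds differently to younger and to older individuals:
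\begin{align}
\partial_tu+\partial_au&=\mathrm{div}_x\big(D(a,P[u])\nabla_xu\big)-d(a,P[u])\,u\ ,\label{h1}\\
u(t,0,x)&=\int_0^\infty b\big(a,P[u](t,a,x)\big)\,u(t,a,x)\rd a\ ,\\
P[u](t,a,x)&=\int_0^ak_1(a')\,u(t,a',x)\rd a'+\int_a^\infty k_2(a')\,u(t,a',x)\rd a'\ ,\label{h3}
\end{align}
with $\partial_\nu u=0$ on $\partial\Omega$ and $u(0)=u^0$.

\begin{prop}
Let $n<p<\infty$ and $k_1,k_2\in L_\infty(\R^+)$. Let $D,d,b\in C^2(\R^+\times\R)$ be bounded, together with their derivatives up to order two, on $\R^+\times[-R,R]$ for each $R$, and let $\inf D>0$. Then \eqref{h1}-\eqref{h3} has for each $u^0\in L_1(\R^+,W_p^1(\Omega))$ a unique maximal generalized solution
$$
u\in C\big(J,L_1(\R^+,W_p^1(\Omega))\big)\ ,
$$
which depends on $u^0$ as stated in Corollary~\ref{C}.
\end{prop}

\begin{proof}
We use case (M) with $g=1$, $m=0$, $E_0=L_p(\Omega)$, and $E_1=\{w\in W_p^2(\Omega);\,\partial_\nu w=0\}$. We take $\alpha=\beta=\mu=1/2$ and $E_{1/2}=[E_0,E_1]_{1/2}=W_p^1(\Omega)$. The map $P$ is linear and bounded from $\E_{1/2}$ to $BUC(\R^+,W_p^1)$. The space $W_p^1$ is an algebra, compactly embedded in $C(\bar\Omega)$. By the chain rule, $D$, $d$, $b$ induce maps $\R^+\times W_p^1\to W_p^1$ which are bounded and Lipschitz continuous when the second variable is restricted to a bounded set. This gives $(A_3)$. Since $E_\eta\hookrightarrow C^1(\bar\Omega)$ for some $\eta<1$, it also gives the uniform continuity and the Lipschitz estimate in $(A_2)$ for
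$$
A[u](t,a)w=-\mathsf D\,\Delta w-\nabla\mathsf D\cdot\nabla w+d(a,P[u])\,w\ ,\qquad \mathsf D:=D\big(a,P[u](t,a)\big)\ .
$$
For a positive $\mathsf D\in C(\bar\Omega)$, the operator $-\mathsf D\Delta$ with Neumann conditions belongs to $\cH(E_1,E_0)$ and has maximal regularity \cite[Thm.8.2]{DHP}. By a Neumann series, the constants are locally uniform with respect to $\mathsf D\in C(\bar\Omega)$. If $u$ varies in a bounded set, then $\mathsf D$ varies in a relatively compact set of uniformly positive functions, so the constants are uniform. The lower order terms are uniformly bounded in $\cL(E_\eta,E_0)$. They therefore have arbitrarily small relative bound and preserve both properties, with uniform constants. Thus $(A_2)$ holds, and Theorem~\ref{T} and Corollary~\ref{C} apply.
\end{proof}

For diffusion of this form, independent of age and with $k_1=k_2=1$, the example in \cite[Sect.5]{W10} uses initial values in $L_1(\R^+,W_p^s)$ with $s>1+n/p$, and the abstract theorem there cannot reach $s=1$ when $E_0=L_p$. The value $s=1$ is the limit in this scale, because $\mathrm{div}(\mathsf D\nabla\cdot)$ maps $E_1$ into $L_p$ only if $\mathsf D\in W^1_{p,loc}(\Omega)$.

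\end{document}
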